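\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\id}{id}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Wild automorphisms of surfaces]{Wild automorphisms of compact complex surfaces:\\
a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

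\begin{document}

\begin{abstract}
    An automorphism is wild if it preserves no non-empty proper analytic subset.
    A theorem of Jia and Wang states that wild automorphisms of compact complex surfaces have zero entropy
    and occur only on tori and on Inoue surfaces of type \(S_M^{(+)}\).
    We show by an elementary example that primary Kodaira surfaces must be added to this list,
    and we give a short proof of the corrected theorem.
    No automorphism group has to be computed, and the vanishing of the entropy comes from a linear bound on derivatives.
\end{abstract}

\maketitle

\section{Introduction}

All complex spaces in this note are reduced and connected.
Following Reichstein, Rogalski and Zhang \cite{RRZ},
we call an automorphism \(\sigma\) of a compact complex space \(X\) \emph{wild}
if \(\emptyset\) and \(X\) are the only analytic subsets \(Z\) with \(\sigma(Z)=Z\).
Among projective varieties, only abelian varieties are expected to have such automorphisms
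(\cite[Conjecture~0.3]{RRZ}; see also \cite{OZ}).
For surfaces this was proved in \cite[Theorem~6.5]{RRZ}, and the K\"ahler analogue in \cite[Section~6]{CP}.

Jia and Wang \cite[Theorem~1.3]{JW} treat all compact complex spaces of dimension at most two.
They state that if \(\sigma\) is wild, then \(X\) is a torus or an Inoue surface of type \(S_M^{(+)}\),
that \(\sigma\) has zero entropy, and that both cases occur.
\emph{The first of these assertions is false as stated.}
The automorphism \((x,[y])\mapsto(3x,[y])\) of the primary Kodaira surface
\[
    \bigl(\CC^*\times(\CC^*/3^{\ZZ})\bigr)\big/\bigl((x,[y])\sim(2x,[xy])\bigr)
\]
is wild, as we check by hand in Example~\ref{ex:kodaira}.
We prove their theorem with the missing class added and nothing else changed.

\begin{theorem}\label{thm:main}
    \leavevmode
    \begin{enumerate}
        \item Let \(\sigma\) be a wild automorphism of a compact complex space \(X\) with \(\dim X\leq 2\).
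              Then \(X\) is a complex torus, a primary Kodaira surface, or an Inoue surface of type \(S_M^{(+)}\),
              and the topological entropy of \(\sigma\) is zero.
        \item Each of these three classes contains a surface with a wild automorphism.
    \end{enumerate}
\end{theorem}

Here a \emph{primary Kodaira surface} is a surface with \(b_1=3\) which is a holomorphic fibre bundle
whose base and fibre are elliptic curves.
Inoue surfaces are recalled in Section~\ref{sec:inoue}.

Kodaira surfaces are discarded in the proof of \cite[Proposition~4.2]{JW} by an appeal to \cite[Lemma~2.4]{PS},
which in turn quotes \cite[Corollary~3.3]{Shr}.
According to that lemma, the automorphisms of a primary Kodaira surface induce a group of order at most \(6\) on the base.
The automorphism above induces a translation of infinite order, so it contradicts that assertion too.
It does not affect the K\"ahler case of the theorem, which is the case used in \cite{JW} in dimensions three and four.
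For automorphisms of Kodaira surfaces in general, see \cite{Cat};
we know of no earlier record that they can be wild.

\medskip
\noindent
\textbf{Comparison with earlier proofs.}
The argument of \cite{JW} is shortened in three places.

First, we do not go through the Enriques--Kodaira list.
If \(p_g>0\), the canonical bundle is trivial.
If \(p_g=0\), then \((b_1,b_2)\) is \((2,2)\) or \((1,0)\), and each case takes one paragraph.
Ruled, hyperelliptic, properly elliptic, secondary Kodaira and Hopf surfaces need no separate treatment,
and the technical lemma of \cite[Section~3]{JW} is not needed.
The division according to \(p_g\) appears, for K\"ahler surfaces, in \cite[Lemma~3.4]{CPX},
and the closed orbit argument in the case \((2,2)\) comes from \cite[Proposition~3.2]{RRZ}.

Second, \cite{JW} determines the structure of \(\Aut(X)\) for each type of Inoue surface,
using the normaliser computations of \cite[Section~6]{Jia} and Dirichlet's unit theorem;
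see \cite{Pet} for later work on these groups.
We treat the three types together and from their definition.
Our starting point is the action on the upper half-plane, as in \cite[Lemma~5.2]{CPX} and \cite{Jia}.
Of the unit theorem, only the classical remark that a bounded set of integer matrices is finite remains.

Third, one estimate for triangular matrices gives zero entropy in all three classes.
It replaces the Gromov--Yomdin theorem, the description of wild automorphisms of tori,
and Cantat's theorem on non-K\"ahler surfaces \cite{Can}.

Like \cite{JW}, we rely on classification theorems to recognise the surfaces.
The two that we use, \ref{f:kodaira} and \ref{f:teleman} below, say nothing about automorphisms.
No result of \cite{JW} is used.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} lists the quoted results and proves two lemmas.
Section~\ref{sec:dim2} reduces the problem to Inoue surfaces and contains the counterexample.
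Section~\ref{sec:inoue} deals with Inoue surfaces and ends with the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

A \emph{surface} is a compact connected complex manifold of dimension two.
We write \(b_j\) for its Betti numbers, \(e\) for its topological Euler number,
\(q=h^1(\OO_X)\) and \(p_g=h^0(K_X)=h^2(\OO_X)\).
Topological entropy is denoted by \(h\).

\subsection{Standard results}
We use the following facts.

\begin{enumerate}[label=(F\arabic*), leftmargin=*]
    \item\label{f:lefschetz}
          If an automorphism of a compact complex manifold \(X\) has no fixed point,
          then the alternating sum of its traces on the spaces \(H^j(X,\CC)\) is zero,
          and so is the one on the spaces \(H^j(X,\OO_X)\)
          (the Lefschetz formulas, \cite[Chapter~3, \S4]{GH}).
    \item\label{f:betti}
          On a surface, \(b_1=q+h^0(\Omega^1_X)\), and this number is \(2q\) or \(2q-1\).
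          If \(b_1\) is even and \(p_g=0\), the surface is projective \cite[Chapter~IV, \S\S2, 3, 6]{BHPV}.
    \item\label{f:kodaira}
          A surface with trivial canonical bundle is a K3 surface (so \(e=24\)), a torus,
          or a primary Kodaira surface \cite[Theorem~19]{Kod}.
    \item\label{f:teleman}
          A surface with \(b_1=1\), \(b_2=0\) and no curves is an Inoue surface
          (Bogomolov's theorem, proved in \cite{Tel}).
    \item\label{f:algebraic}
          The automorphisms of a projective manifold \(X\) that fix a given ample class in \(H^2(X,\QQ)\)
          form an algebraic group, with finitely many components, acting algebraically on \(X\)
          (\cite{Gro}; see also \cite[Proposition~2.2]{Lie}).
    \item\label{f:entropy}
          A diffeomorphism \(f\) of a compact Riemannian manifold of real dimension \(k\) satisfies
          \(h(f^n)=n\,h(f)\) for \(n\geq1\), and \(h(f)\leq k\log\max(1,\|Df\|_\infty)\)
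          \cite[Theorems~7.10 and~7.15]{Wal}.
\end{enumerate}

\subsection{First consequences of wildness}
The next lemma is known; we include its proof.

\begin{lemma}[{cf.~\cite[Proposition~4.4]{RRZ}, \cite[Section~2]{OZ}, \cite[Section~2.1]{JW}}]\label{lem:basic}
    Let \(\sigma\) be a wild automorphism of a compact complex space \(X\) of positive dimension.
    \begin{enumerate}
        \item \(X\) is smooth and all positive powers of \(\sigma\) are wild. So \(\sigma\) has no periodic point.
        \item \(e(X)=\chi(\OO_X)=0\).
        \item A line bundle \(L\) with \(\sigma^*L\simeq L\) and \(H^0(X,L)\neq0\) is trivial.
    \end{enumerate}
\end{lemma}

\begin{proof}
    (1) The singular locus is invariant, hence empty. In particular \(X\) is irreducible.
    If \(\sigma^m\) preserves a proper analytic subset \(Z\),
    then \(Z\cup\dots\cup\sigma^{m-1}(Z)\) is proper and \(\sigma\)-invariant, hence empty.

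    (2) In either cohomology theory of \ref{f:lefschetz},
    let \(m_\lambda\) be the alternating sum of the multiplicities of \(\lambda\in\CC^*\) as an eigenvalue of \(\sigma^*\).
    Then \(\sum m_\lambda\lambda^n=0\) for all \(n\geq1\).
    By Vandermonde's determinant every \(m_\lambda\) vanishes, and so does the Euler characteristic \(\sum m_\lambda\).

    (3) An isomorphism \(\sigma^*L\simeq L\) makes \(\sigma\) act linearly on \(H^0(X,L)\).
    The zero set of an eigenvector is invariant, hence empty.
\end{proof}

\subsection{A criterion for zero entropy}

\begin{lemma}\label{lem:entropy}
    Suppose that an automorphism \(\sigma\) of a surface \(X\) preserves a smooth volume form
    and a smooth semipositive \((1,1)\)-form \(\eta\) which has rank one at every point.
    Then \(h(\sigma)=0\).
\end{lemma}

\begin{proof}
    The kernel \(L\subset T_X\) of \(\eta\) is an invariant smooth complex line bundle,
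    and \(\eta\) gives an invariant Hermitian metric on \(Q=T_X/L\).
    The volume form gives one on \(\det T_X=L\otimes Q\), and hence one on \(L\).
    Choose a smooth splitting \(T_X\simeq L\oplus Q\) and make it orthogonal.
    In unit frames of \(L\) and \(Q\), the matrix of \(D\sigma\) is upper triangular,
    its diagonal entries have modulus \(1\), and its corner entry is bounded on \(X\) by a constant \(C\).
    A product of \(n\) such matrices has norm at most \(1+nC\).
    By \ref{f:entropy}, \(n\,h(\sigma)\leq4\log(1+nC)\) for all \(n\geq 1\).
\end{proof}

\section{Wild automorphisms in dimension two}\label{sec:dim2}

\begin{proposition}\label{prop:reduction}
    A surface \(X\) with a wild automorphism \(\sigma\) is a torus, a primary Kodaira surface, or an Inoue surface.
\end{proposition}

\begin{proof}
    By Lemma~\ref{lem:basic}~(2),
    \[
        1-q+p_g=0 \qquad\text{and}\qquad e=2-2b_1+b_2=0.
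    \]
    If \(p_g>0\), then \(K_X\) is trivial by Lemma~\ref{lem:basic}~(3),
    and \(X\) is a torus or a primary Kodaira surface by \ref{f:kodaira}.
    Suppose that \(p_g=0\). Then \(q=1\), so \((b_1,b_2)\) is \((2,2)\) or \((1,0)\) by \ref{f:betti}.

    \emph{The case \((2,2)\).}
    Here \(X\) is projective by \ref{f:betti}.
    Let \(u\in H^2(X,\RR)\) be the cup product of the two elements of a basis of \(H^1(X,\ZZ)\).
    Then \(u^2=0\) and \(\sigma^*u=\pm u\), and \(u\neq0\) by the hard Lefschetz theorem.
    An isometry of a non-degenerate quadratic plane that fixes a non-zero isotropic vector is the identity.
    Hence \(\sigma^2\) acts trivially on \(H^2(X,\RR)\), and lies in an algebraic group as in \ref{f:algebraic}.
    Let \(H\) be the neutral component of the Zariski closure of \(\langle\sigma^2\rangle\) in that group.
    It is commutative and contains a positive power of \(\sigma\).
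    An \(H\)-orbit of minimal dimension is closed, so it is all of \(X\) by wildness.
    A faithful transitive action of a commutative group is free, so \(X\simeq H\).
    Thus \(X\) is an abelian surface, contrary to \(p_g=0\).

    \emph{The case \((1,0)\).}
    By the exponential sequence, \(H^1(X,\ZZ)\simeq\ZZ\) embeds in the complex line \(H^1(X,\OO_X)\).
    So \(\sigma^2\) acts trivially on both, and on their quotient \(\Pic^0(X)\).
    Suppose that \(X\) contains a curve \(C\).
    Since \(H^2(X,\ZZ)\) is finite, \(\OO_X(kC)\in\Pic^0(X)\) for some \(k\geq1\).
    This bundle is trivial by Lemma~\ref{lem:basic}~(3) applied to \(\sigma^2\).
    Then \(kC\) is the divisor of a holomorphic function on \(X\), which is absurd.
    So \(X\) has no curves, and it is an Inoue surface by \ref{f:teleman}.
\end{proof}

\begin{proposition}\label{prop:trivialK}
    A wild automorphism \(\sigma\) of a two-dimensional torus or of a primary Kodaira surface has zero entropy.
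\end{proposition}

\begin{proof}
    Such a surface \(X\) has a nowhere vanishing holomorphic \(2\)-form \(\Omega\) (see \cite[Chapter~V, \S5]{BHPV}).
    The map \(\sigma\) multiplies the volume form \(\Omega\wedge\overline{\Omega}\) by a constant,
    and integration shows that the constant is \(1\).
    By Lemma~\ref{lem:entropy} with \(\eta=i\theta\wedge\overline{\theta}\),
    it suffices to find an invariant nowhere vanishing holomorphic \(1\)-form \(\theta\).

    On a torus, \(\sigma\) is affine and has no fixed point, so \(1\) is an eigenvalue of its linear part.
    This gives \(\theta\).

    On a primary Kodaira surface \(X\to B\), let \(\theta\) be the pull-back of a non-zero holomorphic \(1\)-form on \(B\).
    As \(b_1=3\), it spans \(H^0(X,\Omega_X^1)\) by \ref{f:betti}.
    So \(\sigma\) permutes the leaves of \(\ker\theta\), which are the fibres, and induces an automorphism of \(B\).
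    No fibre is invariant, so this automorphism has no fixed point and is a translation.
    Hence \(\sigma^*\theta=\theta\).
\end{proof}

The following example does not depend on anything above.

\begin{example}\label{ex:kodaira}
    Consider the elliptic curves \(B=\CC^*/2^{\ZZ}\) and \(E=\CC^*/3^{\ZZ}\), written multiplicatively,
    and the automorphisms
    \[
        \gamma(x,[y])=(2x,[xy]),\qquad \widetilde{\sigma}(x,[y])=(3x,[y])
    \]
    of \(\CC^*\times E\).
    The group \(\langle\gamma\rangle\) acts freely and properly discontinuously, since it does so on the first factor.
    The quotient \(X\) is a holomorphic fibre bundle \(\pi\colon X\to B\) with fibre \(E\).

    Let \(\delta\in H_1(E,\QQ)\) be the class of the loop \(x\mapsto[x]\), \(|x|=1\); it is non-zero.
    On \(H_1(\CC^*\times E,\QQ)\simeq\QQ^3\), the map \(\gamma_*-\id\) kills \(H_1(E,\QQ)\)
    and sends the class of the unit circle of \(\CC^*\) to \(\delta\).
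    Therefore
    \[
        b_1(X)=1+\dim\operatorname{coker}(\gamma_*-\id)=3.
    \]
    So \(X\) is a primary Kodaira surface. It is neither a torus (\(b_1=4\)) nor an Inoue surface (\(b_1=1\)).

    Since \([3xy]=[xy]\) in \(E\), the maps \(\widetilde\sigma\) and \(\gamma\) commute.
    So \(\widetilde\sigma\) induces an automorphism \(\sigma\) of \(X\).
    It covers the multiplication by \(3\) on \(B\),
    which has no periodic point because \(3^n\notin2^{\ZZ}\) for \(n\geq1\).

    Suppose that \(\sigma\) preserves a non-empty proper analytic subset \(Z\).
    Then \(\pi(Z)\) is infinite, so \(Z\) contains an irreducible curve \(C\) that maps onto \(B\), say with degree \(k\geq1\).
    For \(x\in\CC^*\), the preimage of \(C\) in \(\CC^*\times E\) meets \(\{x\}\times E\) in \(k\) points, counted with multiplicity.
    Let \(s(x)\in E\) be their product.
    The map \(s\colon\CC^*\to E\) is continuous, and the \(\gamma\)-invariance of the preimage gives
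    \[
        s(2x)=[x]^k\,s(x).
    \]
    As \(x\) runs over the unit circle, \(s(2x)\) and \(s(x)\) describe homotopic loops.
    Hence \(k\delta=0\), a contradiction. Thus \(\sigma\) is wild.
\end{example}

\section{Automorphisms of Inoue surfaces}\label{sec:inoue}

\subsection{The three types}
We recall what we need of the construction in \cite[\S\S2--4]{Ino}.
An Inoue surface is a quotient \(X=(\HH\times\CC)/G\),
where \(\HH\) is the upper half-plane and \(G\) acts freely and properly discontinuously.
It contains no curves.
The group \(G\) is built from a matrix \(M=(m_{jk})\in\GL_d(\ZZ)\) with an eigenvalue \(\alpha>1\)
and a corresponding real eigenvector \(\mathbf a=(a_1,\dots,a_d)^T\).
Write \(t_v(w,z)=(w,z+v)\) for \(v\in\CC\). Then \(G\) is generated by
\[
    g_0(w,z)=(\alpha w,\beta z+\tau),\qquad
    g_j(w,z)=(w+a_j,\,z+\ell_j(w))\quad(1\leq j\leq d),\qquad t_c,
\]
where \(\tau\in\CC\), the \(\ell_j\) are certain polynomials of degree at most one, and the other data are as follows.
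\[
    \renewcommand{\arraystretch}{1.25}
    \begin{array}{c|c|c|c|c}
        \text{type} & d & \text{eigenvalues of } M       & \beta           & c                     \\ \hline
        S_M         & 3 & \alpha,\ \beta,\ \overline\beta & \text{non-real} & 0                     \\
        S_M^{(+)}   & 2 & \alpha,\ 1/\alpha              & 1               & \text{real, non-zero} \\
        S_M^{(-)}   & 2 & \alpha,\ -1/\alpha             & -1              & \text{real, non-zero}
    \end{array}
\]
The subgroup \(\langle t_c\rangle\) is normal.
Modulo this subgroup, \(g_1,\dots,g_d\) commute and \(g_0g_jg_0^{-1}=\prod_k g_k^{m_{jk}}\).
So every element of \(G\) can be written as \(t_c^{\,l}g_1^{n_1}\cdots g_d^{n_d}g_0^k\),
and this element acts on \(\HH\) by \(w\mapsto\alpha^kw+\sum n_ja_j\).

A rational eigenvalue of \(M\) would be \(\pm1\), so there is none.
As \(d\leq3\), the characteristic polynomial is irreducible and \([\QQ(\alpha):\QQ]=d\).
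The \(\QQ\)-span of the \(a_j\) is a non-zero \(\QQ(\alpha)\)-vector space,
so the \(a_j\) are linearly independent over \(\QQ\).
Consequently \(A=\sum\ZZ a_j\) is dense in \(\RR\), we have \(\alpha A=A\), and there is an exact sequence
\begin{equation}\label{eq:G}
    1\longrightarrow\langle t_c\rangle\longrightarrow G\longrightarrow
    \overline G=\{w\mapsto\alpha^kw+a\mid k\in\ZZ,\ a\in A\}\longrightarrow1.
\end{equation}

\subsection{Automorphisms without periodic points}

\begin{lemma}\label{lem:normaliser}
    The group \(\overline G\) has finite index in its normaliser in \(\Aut(\HH)=\PSL_2(\RR)\).
\end{lemma}

\begin{proof}
    Let \(s\) normalise \(\overline G\).
    It fixes \(\infty\), the only boundary point fixed by all of \(\overline G\).
    So \(s(w)=\lambda w+\mu\) with \(\lambda>0\) and \(\mu\in\RR\).
    Conjugating the translations in \(\overline G\) by \(s\) gives \(\lambda A=A\),
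    and conjugating \(w\mapsto\alpha w\) gives \((1-\alpha)\mu\in A\).
    After composing \(s\) with an element of \(\overline G\), we may assume that \(1\leq\lambda<\alpha\)
    and that \(\mu\) lies in a fixed set of representatives of the finite group \((1-\alpha)^{-1}A/A\).

    It remains to see that only finitely many \(\lambda\) occur.
    Write \(\lambda\mathbf a=P\mathbf a\) with \(P\in\GL_d(\ZZ)\).
    The integer matrix \(PM-MP\) kills \(\mathbf a\), so it is zero.
    As \(M\) has distinct eigenvalues, \(P\) is diagonal in a fixed eigenbasis of \(M\).
    Its diagonal entries have the form \(\lambda,\nu\) if \(d=2\), and \(\lambda,\nu,\overline\nu\) if \(d=3\).
    Their product is \(\pm1\), so \(|\nu|\leq1\leq\lambda<\alpha\).
    Thus \(P\) lies in a bounded, hence finite, set of integer matrices.
\end{proof}

\begin{proposition}\label{prop:inoue}
    Let \(\sigma\) be an automorphism without periodic points of an Inoue surface \(X\).
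    Then \(X\) is of type \(S_M^{(+)}\), and \(h(\sigma)=0\).
\end{proposition}

\begin{proof}
    A lift of \(\sigma\) to \(\HH\times\CC\) normalises \(G\).
    By Liouville's theorem it permutes the lines \(\{w\}\times\CC\),
    so it induces an automorphism of \(\HH\) that normalises \(\overline G\).
    By Lemma~\ref{lem:normaliser}, some positive power \(\sigma^m\) has a lift \(f\) acting trivially on \(\HH\).
    On each line \(\{w\}\times\CC\), the map \(f\) is an automorphism without fixed points, hence a translation.
    So
    \[
        f(w,z)=(w,z+v(w))
    \]
    for a holomorphic function \(v\) on \(\HH\).

    For \(g\in G\), the commutator \(fgf^{-1}g^{-1}\) lies in \(G\) and acts trivially on \(\HH\),
    so it lies in \(\langle t_c\rangle\) by \eqref{eq:G}.
    Taking \(g=g_j\) and \(g=g_0\), we find that
    \[
        v(w+a_j)-v(w)\quad(1\leq j\leq d)\qquad\text{and}\qquad v(\alpha w)-\beta v(w)
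    \]
    are constants belonging to \(\ZZ c\).
    By the first conditions, the derivative \(v'\) is invariant under the dense subgroup \(A\) of \(\RR\), so it is constant.
    The last one then gives \((\alpha-\beta)v'=0\).
    Hence \(v\) is constant, and \((1-\beta)v\in\ZZ c\).

    For type \(S_M\) this means \(v=0\), and for type \(S_M^{(-)}\) it means \(2v\in\ZZ c\).
    In both cases \(f^2\in G\) and \(\sigma^{2m}=\id\), a contradiction.
    So \(X\) is of type \(S_M^{(+)}\). The forms
    \[
        \eta=\frac{i\,dw\wedge d\overline w}{(\operatorname{Im}w)^2}
        \qquad\text{and}\qquad \eta\wedge i\,dz\wedge d\overline z
    \]
    are then invariant under \(G\) and under \(f=t_v\).
    Lemma~\ref{lem:entropy} gives \(m\,h(\sigma)=h(\sigma^m)=0\).
\end{proof}

\begin{example}[{cf.~\cite[Example~5.3]{JW}}]\label{ex:inoue}
    Let \(X\) be any Inoue surface of type \(S_M^{(+)}\).
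    As in \cite{JW}, we use a translation in the second variable.
    The map \((w,z)\mapsto(w,z+i)\) commutes with \(G\), so it induces an automorphism \(\sigma\) of \(X\).
    If \(\sigma^n\) has a fixed point for some \(n\geq1\), then some \(g\in G\) sends a point \((w,z)\) to \((w,z+ni)\).
    A real affine map that fixes a point of \(\HH\) is the identity, so \(g\in\langle t_c\rangle\) by \eqref{eq:G}.
    This is impossible because \(c\) is real.
    Thus \(\sigma\) has no periodic point.
    Since \(X\) has no curves, its proper analytic subsets are finite, and \(\sigma\) is wild.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    (1) If \(\dim X=0\), then \(X\) is a point and there is nothing to prove.
    Otherwise, by Lemma~\ref{lem:basic}, \(X\) is smooth, \(e(X)=0\), and \(\sigma\) has no periodic point.
    If \(\dim X=1\), it follows that \(X\) is an elliptic curve and \(\sigma\) is a translation,
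    so \(h(\sigma)=0\) by \ref{f:entropy}.
    If \(\dim X=2\), apply Propositions~\ref{prop:reduction}, \ref{prop:trivialK} and~\ref{prop:inoue}.

    (2) On a torus, translate by a vector whose coordinates in a lattice basis are, together with \(1\),
    linearly independent over \(\QQ\).
    All orbits are dense by Kronecker's theorem, so this translation is wild.
    Examples~\ref{ex:kodaira} and~\ref{ex:inoue} cover the other two classes.
\end{proof}

\end{document}
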